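\documentclass[twoside]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optimal mass bounds and a mass gap for inert neutralinos in the E$_6$SSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two lightest inert neutralinos of the exceptional supersymmetric standard model (E$_6$SSM)
are usually stated to be lighter than $60-65$ GeV and to couple to the Higgs boson with strength
mass/VEV. These statements rest on numerical studies, special Yukawa textures and a small mixing
expansion. We derive optimal tree level bounds on both masses for arbitrary complex Yukawa
matrices and arbitrary mixing. We also find the exact Higgs couplings and show that no flavour
structure or CP phase can cancel them. Together with one--loop perturbativity, the LEP limits
and the LHC Higgs data, these results exclude inert neutralino masses between $4.9$ and $60$ GeV
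for every texture when the Higgs boson is SM--like. If the inert charginos are heavier than
$210$ GeV the two lightest masses obey $\sqrt{m_1^2+m_2^2}<2.7$ GeV.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
In $E_6$ inspired supersymmetric (SUSY) models an extra $U(1)$ gauge symmetry forbids a bare
Higgsino mass, which arises instead from the vacuum expectation value (VEV) of a standard model
(SM) singlet. The E$_6$SSM \cite{KMN} is the version in which the extra factor, $U(1)_N$, does not
act on right--handed neutrinos. Its three $27$--plets contain three families of doublets $H^d_i$,
$H^u_i$ and singlets $S_i$. An approximate $Z_2^H$ symmetry selects one family, $H_d$, $H_u$ and
$S$, with VEVs $v\cos\beta/\sqrt2$, $v\sin\beta/\sqrt2$ and $s/\sqrt2$, where $v=246$ GeV. The other
two families are called inert. The terms of the superpotential that matter here are
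\begin{equation}
W\supset\lambda \hat S(\hat H_u\hat H_d)+\lambda_{\alpha\beta}\hat S(\hat H^d_\alpha\hat H^u_\beta)
+\tilde f_{\alpha\beta}\hat S_\alpha(\hat H^d_\beta\hat H_u)
+f_{\alpha\beta}\hat S_\alpha(\hat H_d\hat H^u_\beta)+h_t(\hat H_u\hat Q_3)\hat u^c_3\,,
\qquad \alpha,\beta=1,2\,.
\label{W}
\end{equation}

The inert singlinos get mass only through electroweak symmetry breaking, so two inert neutralinos
$\chi^0_1$ and $\chi^0_2$ stay light however heavy the superpartners are. Light neutral fermions
were recognised early as a feature of $E_6$ models \cite{early}, and Drees and Yamada related them
to invisible Higgs decays \cite{DY}. In their survey of E$_6$SSM phenomenology Athron {\it et al.}
\cite{source} report that the masses $m_1\le m_2$ are typically below $60-65$ GeV, that the
couplings to the SM--like Higgs boson $h_1$ are approximately $m_i/v$, and that $\chi^0_1$ can be the
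dark matter if $m_1\sim M_Z/2$. The mass limit is still the standard one \cite{review}.

The underlying analysis is that of Hall {\it et al.} \cite{Hall} (see also \cite{HK}). It is
numerical for general couplings. For diagonal matrices with $f_\alpha=\tilde f_\alpha$ it uses the
method of \cite{Hess} to prove
\begin{equation}
m_\alpha^2\le\frac12\Bigl[\Sigma_\alpha-\sqrt{\Sigma_\alpha^2-f_\alpha^4v^4\sin^22\beta}\,\Bigr]\,,\qquad
\Sigma_\alpha=m^2_{\chi^\pm_\alpha}+\frac{f_\alpha^2v^2}{2}\bigl(1+\sin^22\beta\bigr)\,.
\label{old}
\end{equation}
The coupling $m_i/v$ was derived for $\lambda_{\alpha\alpha}s\gg f_{\alpha\beta}v,\,\tilde f_{\alpha\beta}v$.
On the basis of this estimate and of benchmark points, the region $m_1\sim M_Z/2$ is now regarded
as excluded \cite{NP,review,BN}, and later studies of Higgs decays take $m_2$ to be of order
$1$ GeV \cite{NP,AMNW}. These arguments leave open whether large mixing, off--diagonal couplings
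or phases could hide a heavier state.

Here we treat arbitrary complex $\lambda_{\alpha\beta}$, $f_{\alpha\beta}$ and $\tilde f_{\alpha\beta}$
without expanding in the mixing. Section~\ref{sec:mass} replaces Eq.~(\ref{old}) by bounds that
hold for every texture and are attained. Section~\ref{sec:rg} reduces the perturbativity
constraint on the matrices to a one--family problem. Section~\ref{sec:higgs} gives the exact Higgs
couplings, and Section~\ref{sec:gap} derives the mass gap. Masses and couplings are computed at
tree level and the renormalisation group (RG) flow at one loop. As in \cite{source}, $Z_2^H$
violating couplings are neglected unless stated otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inert neutralino spectrum}\label{sec:mass}
Ordering the fields as $(\tilde H^{d0}_\alpha,\tilde H^{u0}_\alpha,\tilde S_\alpha)$ and dropping an
overall sign, the inert neutralino mass matrix is
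\begin{equation}
M=\begin{pmatrix}0&C&A^T\\ C^T&0&B^T\\ A&B&0\end{pmatrix},\qquad
C_{\alpha\beta}=\frac{\lambda_{\alpha\beta}\,s}{\sqrt2}\,,\qquad
A=\frac{v\sin\beta}{\sqrt2}\,\tilde f\,,\qquad B=\frac{v\cos\beta}{\sqrt2}\,f\,.
\label{M}
\end{equation}
We choose the basis in which $C$ is diagonal and positive. Its smallest entry, $\mu_c$, is the mass
of the lightest inert chargino. The neutralino masses $0\le m_1\le\dots\le m_6$ are defined by
$Mu_i=m_iu_i^*$ with orthonormal $u_i$. Below $|\cdot|$ is the length of a vector and $\|\cdot\|$ is
the largest singular value of a matrix.

Consider first one eigenstate $u=(x,y,z)$ of mass $m$, so that
\begin{equation}
Cy+A^Tz=m\,x^*\,,\qquad C^Tx+B^Tz=m\,y^*\,,\qquad Ax+By=m\,z^*\,.
\label{eig}
\end{equation}
Its singlino fraction is $P=|z|^2$. Its relative coupling to the $Z$ boson, called $R_{Zii}$ in
\cite{source}, is $R=|x|^2-|y|^2$. Multiplying the three equations by $x^T$, $y^T$ and $z^T$ and
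solving for the three bilinears gives
\begin{equation}
2z^TAx=m(P+R)\,,\qquad 2z^TBy=m(P-R)\,,\qquad 2x^TCy=m(1-2P)\,.
\label{bil}
\end{equation}
All three are therefore real. We now take the squared lengths of $Cy=mx^*-A^Tz$ and
$C^Tx=my^*-B^Tz$ and use Eq.~(\ref{bil}) in the cross terms:
\begin{equation}
|Cy|^2-m^2|y|^2=|A^Tz|^2-m^2P\,,\qquad |C^Tx|^2-m^2|x|^2=|B^Tz|^2-m^2P\,.
\label{id}
\end{equation}
Let $m<\mu_c$. Then $z\ne0$, since otherwise Eq.~(\ref{id}) would force $x=y=0$. In terms of
\begin{equation}
a=|A^Tz|/|z|\,,\qquad b=|B^Tz|/|z|
\label{ab}
\end{equation}
one obtains
\begin{equation}
(\mu_c^2-m^2)\,|y|^2\le(a^2-m^2)\,P\,,\qquad (\mu_c^2-m^2)\,|x|^2\le(b^2-m^2)\,P\,.
\label{xy}
\end{equation}
In particular $m\le\min(a,b)$. The first two of Eqs.~(\ref{bil}) also give
$mP=z^TAx+z^TBy\le\sqrt P\,(a|x|+b|y|)$. By Eq.~(\ref{xy}) this implies
$m\sqrt{\mu_c^2-m^2}\le a\sqrt{b^2-m^2}+b\sqrt{a^2-m^2}$. After squaring and adding $m^4$ both sides
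are perfect squares, and we find
\begin{equation}
m\,\mu_c\le ab+\sqrt{(a^2-m^2)(b^2-m^2)}\le 2ab-m^2\,.
\label{single}
\end{equation}
The last step uses $a^2+b^2\ge2ab$. Thus the flavour structure enters only through two numbers,
the lengths of $A^Tz$ and $B^Tz$ along the singlino direction of the state itself.

To bound the two masses together, and without assuming $m_i<\mu_c$, we use the min--max
principle. It was applied to seesaw matrices in \cite{Besnard}. What makes the bounds optimal here
is the choice of a {\it real} trial subspace. The form $q(u)=\mathrm{Re}\,u^TMu$ on
$\mathbb C^6\simeq\mathbb R^{12}$ satisfies $q(u)\ge m_i|u|^2$ on the real span of $u_i,\dots,u_6$, which
has dimension $7-i$. For any real $\eta$ impose the four real conditions $y=-e^{-\eta}x^*$, that is
$$
x=e^{\eta/2}w\,,\qquad y=-e^{-\eta/2}w^*\,,\qquad w\in\mathbb C^2\,.
$$
For $i=1,2$ this leaves a subspace $V_i$ of dimension at least $3-i$. On it
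$$
|u|^2=|z|^2+2|w|^2\cosh\eta\,,\qquad q(u)\le-2\mu_c|w|^2+2|w|\,|Tz|\,,\qquad
Tz\equiv e^{\eta/2}A^Tz-e^{-\eta/2}(B^Tz)^*\,,
$$
and hence
\begin{equation}
m_i|z|^2\le2|w|\,|Tz|-2(\mu_c+m_i\cosh\eta)\,|w|^2\le\frac{|Tz|^2}{2(\mu_c+m_i\cosh\eta)}\,.
\label{var}
\end{equation}
The first inequality shows that $z=0$ implies $w=0$, so the map $u\mapsto z$ is injective on $V_i$.
Let $Q_1\ge\dots\ge Q_4\ge0$ be the eigenvalues of the real quadratic form $Q(z)=|Tz|^2/2$ on
$\mathbb C^2\simeq\mathbb R^4$. By the min--max principle
\begin{equation}
m_2(\mu_c+m_2\cosh\eta)\le Q_1\,,\qquad m_1(\mu_c+m_1\cosh\eta)\le Q_2\qquad\mbox{for all }\eta\,.
\label{master}
\end{equation}

Suppose that $\|A\|\le a_0$ and $\|B\|\le b_0$. Then $2Q_1\le(e^{\eta/2}a_0+e^{-\eta/2}b_0)^2$, so that
$$
2(m_2\mu_c-a_0b_0)\le e^\eta(a_0^2-m_2^2)+e^{-\eta}(b_0^2-m_2^2)\,.
$$
Letting $\eta\to\pm\infty$ and then minimising over $\eta$ we get
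\begin{equation}
m_2\le\min(a_0,b_0)\,,\qquad
\mu_c\le\Phi(m_2)\equiv\frac{a_0b_0+\sqrt{(a_0^2-m_2^2)(b_0^2-m_2^2)}}{m_2}\,.
\label{Phi}
\end{equation}
The function $\Phi$ decreases from infinity to $\max(a_0,b_0)$ on the allowed interval. Therefore,
if the inert charginos are not lighter than $\mu_0$,
\begin{equation}
m_1\le m_2\le m_*\equiv\Phi^{-1}(\nu)\,,\qquad \nu=\max(\mu_0,a_0,b_0)\,.
\label{opt}
\end{equation}
This bound is attained for all $a_0,b_0,\mu_0>0$. Take $A$, $B$ and $C$ equal to $a_0$, $b_0$ and
$\nu$ times the unit matrix. Removing the square root from $\Phi(m_*)=\nu$ gives
$$
m_*\,(\nu^2+a_0^2+b_0^2-m_*^2)=2a_0b_0\nu\,,
$$
which says that $-m_*$ is an eigenvalue of each $3\times3$ block of $M$. By interlacing, two
eigenvalues of each block have modulus at least $\nu$. Hence $m_1=m_2=m_*$ if $m_*<\nu$. In the
remaining case $a_0=b_0=\nu$ the eigenvalues are $2\nu,-\nu,-\nu$ and the conclusion is the same.

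The limit of $60-65$ GeV was obtained in \cite{Hall} for $\tan\beta=1.5$, $\mu_0=100$ GeV and
diagonal couplings $f_\alpha=\tilde f_\alpha\le0.6$. There Eq.~(\ref{old}) gives $62.0$ GeV. The same
inputs correspond to $a_0=86.8$ GeV and $b_0=57.9$ GeV, and Eq.~(\ref{opt}) gives
\begin{equation}
m_2\le57.0\ \mbox{GeV}
\label{57}
\end{equation}
for all complex matrices with $\|f\|,\|\tilde f\|\le0.6$. This lies clearly below $m_{h_1}/2$.

Eq.~(\ref{master}) also yields a sum rule. Write $a_F^2=\mathrm{Tr}\,AA^\dagger$ and
$b_F^2=\mathrm{Tr}\,BB^\dagger$. Because $Q(z)+Q(iz)=e^\eta|A^Tz|^2+e^{-\eta}|B^Tz|^2$, the trace of $Q$ is
$e^\eta a_F^2+e^{-\eta}b_F^2$, and so
\begin{equation}
\sum_{i=1,2}m_i(\mu_c+m_i\cosh\eta)\le e^\eta a_F^2+e^{-\eta}b_F^2\,.
\label{trace}
\end{equation}
Using $\cosh\eta\ge1$ and minimising the right--hand side gives
\begin{equation}
m_1(m_1+\mu_c)+m_2(m_2+\mu_c)\le2a_Fb_F
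=\frac{v^2\sin2\beta}{2}\sqrt{\mathrm{Tr}\,ff^\dagger\;\mathrm{Tr}\,\tilde f\tilde f^\dagger}\,.
\label{sum}
\end{equation}
Every pair $m_1\le m_2\le\mu_c$ occurs with equality. One takes $C=\mu_c\mathbf 1$ and
$A=B=\mathrm{diag}\bigl(\sqrt{m_i(m_i+\mu_c)/2}\bigr)$, for which family $i$ has masses $m_i$, $\mu_c$
and $\mu_c+m_i$.

If instead $m_2$ is replaced by $m_1$ in Eq.~(\ref{trace}) before minimising, one finds
\begin{equation}
m_1\le\min(a_F,b_F)\,,\qquad m_1^2\mu_c^2\le(a_F^2-m_1^2)(b_F^2-m_1^2)\,.
\label{lsp}
\end{equation}
This is the optimal bound on $m_1$ at fixed $a_F$, $b_F$ and $\mu_c$. Indeed, let the second
chargino be heavy and let $A_{11}=a_F$ and $B_{21}=b_F$ be the only non--zero entries of $A$ and
$B$. This is one of the Dirac textures of \cite{Hall}. Its lightest mass is the smaller singular
value of $\bigl(\begin{smallmatrix}\mu_c&a_F\\ b_F&0\end{smallmatrix}\bigr)$, which saturates
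Eq.~(\ref{lsp}).

The method extends to arbitrary $Z_2^H$ violating couplings
$\lambda_{ijk}\hat S_i(\hat H^d_j\hat H^u_k)$, when all twelve neutralinos mix. Choose the singlet
basis with $\langle S_\alpha\rangle=0$. Now $C$ is $3\times3$, with smallest singular value $\mu_c$,
while $A$ and $B$ are $2\times3$. The three gauginos and $\tilde S$, with components $g$, have no
direct mixing with $\tilde S_\alpha$. They add $2\,\mathrm{Re}\,g^T\Gamma h+\mathrm{Re}\,g^TM_Gg$ to $q$,
where $h=(x,y)$ and $\Gamma=O(v)$. Let $M_0>0$ be the smallest singular value of $M_G$. Four real
conditions on $g$ ensure $\mathrm{Re}\,g^TM_Gg\le-M_0|g|^2$, and the new terms are then at most
$\delta|h|^2$ with $\delta=\|\Gamma\|^2/M_0$. Together with the six conditions on $y$ they leave at
least one direction in the real span of $u_2,\dots,u_{12}$. For $m_2\ge\delta$, Eq.~(\ref{var})
therefore holds with $m_2\cosh\eta\to(m_2-\delta)\cosh\eta$. It follows that either $m_2<\delta$ or
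$$
m_2\,(m_2+\mu_c-\delta)\le2\,\|A\|\,\|B\|\,.
$$
In the rest of the paper we return to the matrix (\ref{M}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbativity constraints}\label{sec:rg}
Let $\tau$ be the logarithm of the renormalisation scale in units of $M_t$, divided by $8\pi^2$, and
let a prime denote $d/d\tau$. The one--loop anomalous dimensions that follow from Eq.~(\ref{W}) give
\begin{equation}
\begin{array}{rcl}
2f'&=&2(ff^\dagger+\tilde f\tilde f^\dagger)f
+f\bigl[f^\dagger f+\mathrm{Tr}\,ff^\dagger-G+\dots\bigr]\,,\\[2mm]
2\tilde f'&=&2(ff^\dagger+\tilde f\tilde f^\dagger)\tilde f
+\tilde f\bigl[\tilde f^\dagger\tilde f+\mathrm{Tr}\,\tilde f\tilde f^\dagger+3h_t^2-G+\dots\bigr]\,,\\[2mm]
(\ln h_t^2)'&=&6h_t^2+\mathrm{Tr}\,\tilde f\tilde f^\dagger-G_t+\dots\,,
\end{array}
\label{rge}
\end{equation}
where
$$
G=3g_2^2+\frac35g_1^2+\frac{19}{10}g_N^2\,,\qquad
G_t=\frac{16}{3}g_3^2+3g_2^2+\frac{13}{15}g_1^2+\frac{3}{10}g_N^2\,.
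$$
Here $g_N$ is the $U(1)_N$ coupling, and the small gauge kinetic mixing is neglected. The dots stand
for the contributions of $\lambda$, $\lambda_{\alpha\beta}$ and the other Yukawa couplings. These are
non--negative numbers or matrices, which is all that we need to know about them.

Take any singlino direction $z$ and transport it along the flow as a row vector $r(\tau)$, with
$$
r'=-r\,(ff^\dagger+\tilde f\tilde f^\dagger)\,,\qquad r(0)=z^T\,,\qquad
\phi\equiv\frac{|rf|^2}{|r|^2}\,,\qquad\tilde\phi\equiv\frac{|r\tilde f|^2}{|r|^2}\,.
$$
Then $(\ln|r|^2)'=-2(\phi+\tilde\phi)$. The first term of Eq.~(\ref{rge}) cancels in $(rf)'$, so
$$
(|rf|^2)'\ge|rff^\dagger|^2+|rf|^2\,(\mathrm{Tr}\,ff^\dagger-G)\,.
$$
The Cauchy--Schwarz inequality gives $|rff^\dagger|^2\ge\phi\,|rf|^2$, and also
$\mathrm{Tr}\,ff^\dagger\ge\phi$. Treating $\tilde f$ in the same way we arrive at
\begin{equation}
(\ln\phi)'\ge4\phi+2\tilde\phi-G\,,\qquad
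(\ln\tilde\phi)'\ge4\tilde\phi+2\phi+3h_t^2-G\,,\qquad
(\ln h_t^2)'\ge6h_t^2+\tilde\phi-G_t\,.
\label{flow}
\end{equation}
If $\phi$ or $\tilde\phi$ vanishes at $\tau=0$ it vanishes identically, and its inequality is omitted.

With equality signs, Eqs.~(\ref{flow}) are the RG equations of a model with a single inert family
and no other large Yukawa coupling except $h_t$. Each right--hand side is non--decreasing in the
other variables. By Kamke's comparison theorem \cite{Kamke}, the solution of such a system stays
below any solution of the inequalities with the same initial values. So if the full model has no
Landau pole, neither has the one--family model defined by the values (\ref{ab}) of $a$ and $b$.
By Eq.~(\ref{single}) and the example after Eq.~(\ref{opt}), that model reproduces the mass $m$
with a chargino at least as heavy as $\mu_c$. Consequently, for $s\gg\mu_c$, the largest mass
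$m<\mu_c$ compatible with one--loop perturbativity is reached with one family and real couplings.
Flavour mixing and phases cannot increase it.

For explicit limits we run with the E$_6$SSM particle content from $M_t$ and require only that
there is no Landau pole for $\tau\le0.4$, i.e.\ below $9\cdot10^{15}$ GeV. The gauge couplings obey
$(g_i^2)'=b_ig_i^4$ with $(b_3,b_2,b_1,b_N)=(0,4,48/5,47/5)$ \cite{KMN}. At $M_t$ we take
$g_3^2=1.37$, $g_2^2=0.42$ and $g_1^2,g_N^2\le0.22$. We also use $6h_t^2\sin^2\beta\ge5$, which holds
for $m_t(M_t)\ge159$ GeV. Then
$$
e^{-\int_0^\tau G}\ge E(\tau)\equiv(1-1.68\tau)^{3/4}(1-2.12\tau)^{0.26}\,,\qquad
e^{-\int_0^\tau G_t}\ge\epsilon(\tau)\equiv e^{-10\tau}\,.
$$
The second estimate holds because $G_t$ increases and $\int_0^{0.4}G_t\le2.924+0.837+0.231<4$.

The inequalities are integrated like the usual equation for $h_t$ \cite{IL}. If $p>0$ stays finite
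and $(\ln p)'\ge cp+\gamma(\tau)$, then $(e^{\int\gamma}/p)'\le-c\,e^{\int\gamma}$, and therefore
\begin{equation}
\frac{1}{p(0)}\ge c\int_0^{0.4}d\tau\;e^{\int_0^\tau\gamma}\,.
\label{ric}
\end{equation}
The top quark enters through $Z_t=\exp(-6\int_0^\tau h_t^2)$. The last of Eqs.~(\ref{flow}) gives
$h_t^2Z_t\ge h_t^2(0)\,\epsilon$, and $Z_t'=-6h_t^2Z_t$. With $\zeta=-\cos2\beta$ it follows that
$$
Z_t\le1-\frac{1-\epsilon}{2\sin^2\beta}=\frac{\zeta+\epsilon}{1+\zeta}\,,\qquad
Z_t\sin^42\beta\le(\zeta+\epsilon)(1-\zeta)(1-\zeta^2)\le\frac{(1+\epsilon)^2}{4}\,.
$$
Hence $\exp(\frac32\int_0^\tau h_t^2)=Z_t^{-1/4}\ge\sin2\beta\,\sqrt{2/(1+\epsilon)}$ for every
$\tan\beta$. Only two integrals are then needed,
$$
I=\int_0^{0.4}E\,d\tau=0.254\,,\qquad K=\int_0^{0.4}E\sqrt{\frac{2}{1+\epsilon}}\,d\tau=0.318\,.
$$
They follow from Simpson's rule and Table~\ref{tab:int}, and halving the step does not change the
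quoted digits. We use $I>1/4$ and $K>0.315$.

\begin{table}[ht]
\caption{The integrands of $I$ and $K$.}\label{tab:int}
\begin{tabular}{c|ccccc}
\hline
$\tau$&0&0.1&0.2&0.3&0.4\\ \hline
$E$&1&0.8188&0.6373&0.4545&0.2656\\
$E\sqrt{2/(1+\epsilon)}$&1&0.9901&0.8458&0.6273&0.3722\\ \hline
\end{tabular}
\end{table}

Eq.~(\ref{ric}) with $c=4$ gives $\phi(0),\tilde\phi(0)\le1/(4I)<1$. The function
$p=(\phi\tilde\phi)^{1/2}$ satisfies $(\ln p)'\ge6p+\frac32h_t^2-G$, so that
$p(0)\sin2\beta\le1/(6K)$. Since $a^2=\tilde\phi(0)\,v^2\sin^2\beta/2$ and $b^2=\phi(0)\,v^2\cos^2\beta/2$,
every direction $z$ obeys
\begin{equation}
a^2+b^2<\frac{v^2}{2}\,,\qquad 2ab\le\frac{v^2}{12K}<(127\ \mbox{GeV})^2\,.
\label{abmax}
\end{equation}

For the traces write $ff^\dagger=F(1+\vec n\cdot\vec\sigma)/2$ and
$\tilde f\tilde f^\dagger=\tilde F(1+\vec l\cdot\vec\sigma)/2$, where the lengths $n$ and $l$ of the two
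vectors do not exceed one. Eq.~(\ref{rge}) gives
$F'\ge3\,\mathrm{Tr}(ff^\dagger)^2+2\,\mathrm{Tr}(ff^\dagger\tilde f\tilde f^\dagger)+F(F-G)$ and a similar
inequality for $\tilde F$. Thus
$$
(\ln F\tilde F)'-3h_t^2+2G\ge\Bigl(\frac72+\vec n\cdot\vec l\,\Bigr)(F+\tilde F)
+\frac32\bigl(n^2F+l^2\tilde F\bigr)\ge(7+nl)\sqrt{F\tilde F}\,.
$$
Eq.~(\ref{ric}) applies to $(F\tilde F)^{1/2}$ with $c=7/2$ and yields $2a_Fb_F\le v^2/(7K)$.

From now on we impose the LEP limit in the form $\mu_c\ge100$ GeV, as in \cite{source}.
Eqs.~(\ref{single}) and (\ref{sum}) then give
\begin{equation}
m_2(m_2+\mu_c)<(127\ \mbox{GeV})^2\,,\qquad \sum_{i=1,2}m_i(m_i+\mu_c)<(166\ \mbox{GeV})^2\,.
\label{ceil}
\end{equation}
The condition $m_2<\mu_c$ needed in Eq.~(\ref{single}) holds by continuity. When $A$ and $B$ are scaled
up from zero to their actual values, $m_2$ starts at zero and obeys the first of
Eqs.~(\ref{ceil}) as long as $m_2<\mu_c$. It cannot reach $\mu_c$ because $(127\ \mbox{GeV})^2<2\mu_c^2$.

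Unlike the bounds of Section~\ref{sec:mass}, the constants in Eq.~(\ref{ceil}) are conservative. For
$\mu_c=100$ GeV they give $m_1<78$ GeV and $m_2<87$ GeV. These exceed Eq.~(\ref{57}) because they
cover every $\tan\beta$ and unequal couplings all the way up to the Landau pole. The consequence
that we need is
\begin{equation}
m_1<60\ \mbox{GeV}\quad\mbox{for}\quad\mu_c\ge170\ \mbox{GeV}\,,\qquad
m_2<60\ \mbox{GeV}\quad\mbox{for}\quad\mu_c\ge210\ \mbox{GeV}\,.
\label{60}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs phenomenology}\label{sec:higgs}
A CP--even Higgs field $h_1$ multiplies the VEVs of $H_u$, $H_d$ and $S$, and with them the blocks
$A$, $B$ and $C$, by factors $1+\kappa_{u,d,s}\,h_1/v$. Here $\kappa_u$ and $\kappa_d$ are the tree
level couplings of $h_1$ to up-- and down--type quarks in units of their SM values, and
$|\kappa_s|\le v/s$. In two--component notation the interaction is
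$\mathcal L=-h_1\sum X_{ij}\chi^0_i\chi^0_j+\mathrm{h.c.}$ with
$X_{ij}=\frac12u_i^T(\partial M/\partial h_1)u_j$. The diagonal couplings contain just the bilinears
(\ref{bil}), so
\begin{equation}
X_{ii}=\frac{m_i}{2v}\Bigl[\kappa_u(P_i+R_i)+\kappa_d(P_i-R_i)+\kappa_s(1-2P_i)\Bigr]\,.
\label{Xgen}
\end{equation}
For a SM--like Higgs boson $\kappa_u=\kappa_d=1$ and $\kappa_s=0$, and this becomes
\begin{equation}
X_{ii}=\frac{m_i}{v}\,P_i\,.
\label{X}
\end{equation}
Eq.~(\ref{X}) is the exact form of the mass/VEV rule of \cite{Hall,source}. The coupling is purely
scalar whatever the phases of the Yukawa couplings.

The singlino fraction of a state with $m<\mu_c$ cannot be arbitrarily small. Adding the two
inequalities (\ref{xy}) and using $|x|^2+|y|^2=1-P$ gives
\begin{equation}
P\ge\frac{\mu_c^2-m^2}{\mu_c^2+a^2+b^2-3m^2}\,,
\label{P1}
\end{equation}
with equality when the inert charginos are degenerate. Multiplying them instead, and using
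$(1-P)^2=R^2+4|x|^2|y|^2$, gives
\begin{equation}
(1-P)^2\le R^2+\Bigl(\frac{2ab-2m^2}{\mu_c^2-m^2}\Bigr)^2P^2\,.
\label{P2}
\end{equation}
A state that hides from the $Z$ boson therefore has a stronger lower bound on its Higgs coupling.

In particular there is no blind spot: $X_{ii}>0$ whenever $0<m_i<\mu_c$. For one family this agrees
with the blind spot condition of the singlet--doublet model \cite{SD} at zero singlet mass.
Eqs.~(\ref{X}) and (\ref{P1}) show that further families and phases do not create one.

The result is stable against departures from the SM--like limit. If $\mu_c\ge v/\sqrt2$,
Eqs.~(\ref{xy}) and (\ref{abmax}) imply $|R_i|\le P_i$ for $i=1,2$. Eq.~(\ref{Xgen}) then gives
$$
X_{ii}\ge\frac{m_i}{v}\Bigl[P_i\min(\kappa_u,\kappa_d)-\frac{v}{2s}\Bigr]
$$
for any $\tan\beta$. In what follows $h_1$ is taken to be SM--like.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exotic Higgs decays and dark matter}\label{sec:gap}
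The width of $h_1\to\chi^0_i\chi^0_i$ is $X_{ii}^2\,m_{h_1}(1-4m_i^2/m_{h_1}^2)^{3/2}/(4\pi)$ \cite{NP}.
Off--diagonal channels can only add to the exotic width, so
\begin{equation}
\Gamma_{\rm ex}\ge\frac{m_{h_1}}{4\pi v^2}\sum_{2m_i<m_{h_1}}m_i^2P_i^2
\Bigl(1-\frac{4m_i^2}{m_{h_1}^2}\Bigr)^{3/2}\,.
\label{width}
\end{equation}
An exotic branching ratio $B_{\rm ex}$ reduces all standard signal strengths of a SM--like Higgs
boson by the factor $1-B_{\rm ex}$, whether or not $\chi^0_2$ decays inside the detector. CMS measures
an inclusive signal strength of $1.014^{+0.055}_{-0.053}$ \cite{CMS}, and ATLAS limits the invisible
branching ratio to $0.107$ at 95\% CL \cite{ATLAS}. We require $B_{\rm ex}<0.11$, which is slightly
weaker than the two standard deviation limit from the first measurement. With $m_{h_1}=125.1$ GeV
and a SM width of $4.1$ MeV \cite{PDG} this means $\Gamma_{\rm ex}<0.507$ MeV, or
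\begin{equation}
\sum_{2m_i<m_{h_1}}m_i^2P_i^2\Bigl(1-\frac{4m_i^2}{m_{h_1}^2}\Bigr)^{3/2}<3.1\ \mbox{GeV}^2\,.
\label{lim}
\end{equation}

Consider a state with $m\le60$ GeV. In Eq.~(\ref{P1}) we may replace $a^2+b^2$ by $v^2/2$. The
resulting bound increases with $\mu_c$, so we may also set $\mu_c=100$ GeV. With masses in GeV, the
state then contributes at least
$$
D(m)=m^2\Bigl(\frac{10^4-m^2}{40258-3m^2}\Bigr)^2\Bigl(1-\frac{m^2}{3912.5}\Bigr)^{3/2}
$$
to the sum (\ref{lim}). The function $\ln D$ is concave in $m^2$, because the only positive term in
its second derivative, $2/(13419-m^2)^2$, is outweighed by the phase space term
$-\frac32/(3912.5-m^2)^2$. On any interval $D$ is therefore smallest at an end point. Since
$D(7.2)=3.13$ and $D(60)=3.84$, all masses between $7.2$ and $60$ GeV are excluded.

Below $7.2$ GeV the $Z$ width gives further information. The measured value, $2495.5\pm2.3$ MeV,
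and the SM prediction, $2494\pm1$ MeV \cite{PDG}, leave less than $7$ MeV for new channels at two
standard deviations. One has $\Gamma(Z\to\chi^0_i\chi^0_i)=R_i^2\,\Gamma_\nu(1-4m_i^2/M_Z^2)^{3/2}$,
where $\Gamma_\nu=167$ MeV is the width into one neutrino species. Hence $R_i^2<0.044$. By
Eq.~(\ref{abmax}) the ratio in Eq.~(\ref{P2}) is at most $k=(127\ \mbox{GeV}/\mu_c)^2$, because $k<2$.
Solving Eq.~(\ref{P2}) for $P$ gives
\begin{equation}
P_i\ge\frac{0.956}{1+\sqrt{0.044+0.956\,k^2}}\,.
\label{P3}
\end{equation}
For heavy charginos Eq.~(\ref{P1}) is stronger, and for $\mu_c\ge v/2$ it implies
$P_i\ge\mu_c^2/(\mu_c^2+v^2/2)$. Let $P_{\min}$ be the larger of the applicable bounds. The phase
space factor in Eq.~(\ref{lim}) exceeds $0.98$ in this mass range, so
\begin{equation}
\Bigl(\sum_{m_i\le60\,{\rm GeV}}m_i^2\Bigr)^{1/2}<\frac{1.78\ \mbox{GeV}}{P_{\min}}\,.
\label{final}
\end{equation}
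The results are collected in Table~\ref{tab:gap}. These data cannot push the limit below
$1.7$ GeV, since a single state of that mass satisfies Eq.~(\ref{lim}) even with $P=1$.

\begin{table}[ht]
\caption{Limits valid for arbitrary complex Yukawa matrices and any $\tan\beta$. The last row follows
from Eq.~(\ref{60}).}\label{tab:gap}
\begin{tabular}{l|cccccc}
\hline
Lower limit on $\mu_c$ (GeV)&100&150&210&300&500&1000\\ \hline
$P_{\min}$&0.368&0.552&0.675&0.750&0.892&0.970\\
Limit (\ref{final}) (GeV)&4.9&3.3&2.7&2.4&2.0&1.9\\
$m_2>60$ GeV excluded&no&no&yes&yes&yes&yes\\ \hline
\end{tabular}
\end{table}

Thus no inert neutralino has a mass in the interval
\begin{equation}
4.9\ \mbox{GeV}\le m\le60\ \mbox{GeV}\,,
\label{gap}
\end{equation}
and
\begin{equation}
\sqrt{m_1^2+m_2^2}<2.7\ \mbox{GeV}\qquad\mbox{if}\quad\mu_c\ge210\ \mbox{GeV}\,.
\label{27}
\end{equation}
The RG analysis enters these two statements only through Eq.~(\ref{abmax}). Two--loop and threshold
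corrections would shift its two constants without changing the rest of the argument. Under the
assumptions that led to the old limit of $60-65$ GeV, namely $\tan\beta=1.5$, $\mu_c\ge100$ GeV and
$\|f\|,\|\tilde f\|\le0.6$, no RG input is needed at all. Eq.~(\ref{57}) removes the region above the
gap and Eq.~(\ref{P1}) gives $P_i>0.478$, so that $\sqrt{m_1^2+m_2^2}<3.8$ GeV.

The dark matter scenario of \cite{HK,Hall,source} requires $m_1$ between $35$ and $50$ GeV. Here
$D(35)=40$ and $D(50)=28$, so $\Gamma_{\rm ex}>4.6$ MeV throughout this range. More than half of all
Higgs decays would be exotic. The exclusion previously inferred from benchmark points thus holds
for every texture, and it does not depend on the relic abundance or on the cosmological history.

We have not excluded the region $m_2>60$ GeV with $\mu_c<210$ GeV, and the constraints used here
do not suffice to do so. To see this, start from the limiting perturbative point of \cite{Hall},
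$f=\tilde f=0.6\cdot\mathbf 1$ at $\tan\beta=1.5$. By Eq.~(\ref{rge}) its squared couplings $\phi_2$ and
$\tilde\phi_2$ obey Eqs.~(\ref{flow}) with the coefficient $4$ replaced by $5$. The top Yukawa
coupling keeps $\tilde\phi_2\ge\phi_2$. It follows that $\phi=5\phi_2/4$ and $\tilde\phi=\tilde\phi_2$ satisfy
Eqs.~(\ref{flow}) as they stand. By the comparison theorem the one--family model with $f^2=0.45$
and $\tilde f^2=0.36$ is then perturbative as well. For $\mu_c=100$ GeV it has a decoupled massless
$\chi^0_1$ and $m_2=63.5$ GeV, so neither $h_1$ nor $Z$ has a new two--body decay. This region has to
be tested through the direct production of inert charginos at the LHC. Eq.~(\ref{60}) shows that
excluding them up to $210$ GeV would close it completely.

\end{document}
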